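\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\sinc}{\mathrm{sinc}}

\begin{document}

\title{Exponentially small temporal fluctuations for all product\\ and frustration-free initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Temporal fluctuations in a generic isolated quantum system are expected to be exponentially small in its volume $V$. Existing proofs for generic local Hamiltonians either draw the initial state at random or assume a property of the eigenstates. This article gives a bound that does neither. We start from any finite-range spin-1/2 Hamiltonian, in any dimension, and add random local impurities of arbitrarily small strength $\delta$ and arbitrarily small density. We first prove that, with probability at least $1-e^{-V}$, every nondegenerate eigenstate has min-entropy at least $c\delta^2V$ across one fixed cut. The power of $\delta$ is optimal. For almost every choice of the nearest-neighbor couplings, it follows that the system is entanglement-ergodic and that temporal variances are at most $e^{-c\delta^2V}$ for all product initial states and all observables of unit norm at once. We then turn to correlated initial states. With impurities of a suitable fixed size, the bound $e^{-c\delta^4V}$ holds at once for the ground states of all frustration-free Hamiltonians of a given range, and for all tensor network states of a given bond dimension. The initial state may be chosen with full knowledge of the disorder.
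\end{abstract}

\section{Introduction}

The relaxation of isolated systems is one of the oldest problems of statistical mechanics, and it can now be followed in the laboratory \cite{Kinoshita,Bernien}. A finite quantum system never comes to rest. What can happen is that its observables stay very close to their time averages for nearly all times \cite{Reimann,Linden,Short,Gogolin}. How close do they stay? Does the answer depend on the preparation, and can a well chosen initial state spoil it?

Campos Venuti and Zanardi \cite{CVZ} discuss these matters in terms of \emph{temporal fluctuations}. Their basic claim about interacting systems is that, for a local Hamiltonian and a generic initial state with short-range correlations, the temporal variance is exponentially small in the volume. The argument they give is heuristic, and the word generic cannot simply be dropped. Non-integrable local Hamiltonians can have weakly entangled eigenstates in the middle of the spectrum, known as many-body scars, and special product states then oscillate for a long time \cite{Bernien,Shiraishi,Turner}.

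Rigorous exponential bounds have since been sought in two ways. The first is to draw the initial state at random. This has been done for Haar-random product states \cite{HH}, for random matrix product states \cite{Haferkamp}, and for random product states at high temperature \cite{Huang24,Lee}. Such results leave out an unspecified set of initial states, which is where scars would be found. The second way is due to Wilming, Goihl, Roth and Eisert \cite{Wilming}. They call a system \emph{entanglement-ergodic} if each eigenstate, away from the edges of the spectrum, has extensive R\'enyi-2 entropy on some subsystem. From this hypothesis they derive an exponential bound for every product state of positive energy density, and they expect the hypothesis to hold for generic interacting systems. Extensive entropy has been proved for generic translation-invariant matrix product states \cite{Rolandi} and for the eigenstates of the all-to-all Sachdev-Ye-Kitaev model \cite{Nanda}. We know of no such proof for the eigenstates of a generic family of finite-range Hamiltonians.

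The purpose of this article is to show that weak, dilute, random impurities are enough. They make any finite-range system entanglement-ergodic, and they leave no exceptional product state at any energy. We also reach initial states that are not covered by the product-state theorem of Ref.~\cite{Wilming}, namely ground states of frustration-free models and tensor network states. Nothing is assumed about chaos, localization or thermalization. Throughout we set $\hbar=1$.

\section{Equilibration and the purity of the equilibrium state}

Consider $V$ spins $1/2$ with Hamiltonian $H=\sum_nE_n|n\rangle\langle n|$ and initial state $\rho_0$, pure or mixed. An observable $A$ gives the signal $\mathsf A(t)=\tr(Ae^{-itH}\rho_0e^{itH})$. A bar denotes the infinite time average, so that $\overline\rho$ is the equilibrium state and $\Delta\mathsf A^2=\overline{\mathsf A^2}-\overline{\mathsf A}^{\,2}$ is the temporal variance. We call $H$ \emph{non-resonant} if the gaps $E_n-E_m$ with $n\ne m$ are all distinct. The spectrum is then simple. With $p_n=\langle n|\rho_0|n\rangle$ one has $|\langle m|\rho_0|n\rangle|^2\le p_np_m\le(p_n^2+p_m^2)/2$, which gives the standard bound \cite{Reimann,Short}
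\begin{equation}
\Delta\mathsf A^2=\sum_{n\neq m}|A_{nm}|^2|\langle m|\rho_0|n\rangle|^2
\le\|A\|^2\,\tr\overline\rho^{\,2},
\qquad
\tr\overline\rho^{\,2}=\sum_np_n^2\le\max_np_n .
\label{eq:basic}
\end{equation}
The task is therefore to show that no eigenstate carries an appreciable part of the initial state.

For a pure state, $\tr\overline\rho^{\,2}$ is the time average of the Loschmidt echo. In Ref.~\cite{CVZ} the echo is estimated by a cumulant expansion and then averaged over time. The expansion concerns large $V$ at fixed $t$, whereas the purity concerns large $t$ at fixed $V$, and the two limits need not commute. In fact clustering alone cannot suffice, since the ground state of a gapped $H$ is clustering and has purity one. For all clustering states with extensive energy variance, the known bound is $V^{-1/2}$ up to logarithms \cite{Farrelly}. An exponential bound that holds for a whole class of initial states must show, in particular, that $H$ has no eigenstate in that class.

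\section{Temporal fluctuations in weakly disordered systems}
\label{sec:results}

\paragraph*{The model}
Fix positive constants $q,J,K,\nu$. Let $\mathcal Y$ be a family of sets of spins. Each set has at most $q$ spins, and each spin belongs to at most $q$ sets. Let $\mathcal P$ be the collection of non-identity Pauli strings supported inside some $Y\in\mathcal Y$. The Hamiltonian is
\begin{equation}
H=H_0+\delta\sum_{P\in\mathcal P}g_P\,P,\qquad 0<\delta\le1/3 .
\label{eq:model}
\end{equation}
The couplings $g_P$ are independent, and their densities are at most $K$ times the standard normal density. This allows standard Gaussian couplings, as well as any bounded density of bounded support. We require that there be $M\ge\nu V$ disjoint sets of spins $\Omega_1,\dots,\Omega_M$, called \emph{cores}, with two properties:
\begin{itemize}
\item[(a)] for each $b$, every $Y\in\mathcal Y$ either contains $\Omega_b$ or is disjoint from it;
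\item[(b)] $H_0=H'+\sum_{Y\in\mathcal Y}h_Y$, where $h_Y$ is Hermitian and supported in $Y$, $\|h_Y\|\le J$, and $H'$ acts trivially on all cores.
\end{itemize}

The main example is that of \emph{dilute impurities}. Let $H_0$ be any Hamiltonian with bounded finite-range terms on a box of $\mathbb Z^D$. Choose cores far apart from each other, at any positive density, and surround each with a set $Y$ containing all the terms of $H_0$ that touch it. For a nearest-neighbor chain with cores $\{x,x+1\}$ one can even use the two sets $\{x-1,x,x+1\}$ and $\{x,x+1,x+2\}$, so that three-spin couplings suffice. Another example is a ladder or bilayer with all plaquette couplings random. There the cores are the rungs and the sets $Y$ are the pairs of adjacent rungs.

\paragraph*{The eigenstates}
An eigenstate is called nondegenerate if its eigenvalue is simple. Our first result concerns entanglement.

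\medskip\noindent
\textbf{Theorem 1.} \emph{Let each core consist of two spins, $\Omega_b=\{x_b,y_b\}$, and set $X=\{x_1,\dots,x_M\}$. There is $c>0$, depending only on $q,J,K,\nu$, such that with probability at least $1-e^{-V}$ every nondegenerate eigenstate of $H$ satisfies}
\begin{equation}
\big\|\tr_{X^c}|n\rangle\langle n|\big\|\le e^{-c\delta^2V}.
\label{eq:thm1}
\end{equation}

For the second result let each core consist of $2r+1$ spins, with $r\ge1$, and fix a block $B_b\subset\Omega_b$ of $r$ spins. A list $v=(v_1,\dots,v_M)$ of unit vectors, with $v_b$ a state of $B_b$, specifies one forbidden state per block. The operator
\[
N_v=\sum_{b=1}^M|v_b\rangle\langle v_b|
\]
counts the violations of these constraints.

\medskip\noindent
\textbf{Theorem 2.} \emph{There is $c>0$, depending only on $q,J,K,\nu,r$, such that with probability at least $1-e^{-V}$ every nondegenerate eigenstate of $H$ satisfies}
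\begin{equation}
\max_v\,\langle n|2^{-N_v}|n\rangle\le e^{-c\delta^4V}.
\label{eq:thm2}
\end{equation}

In words, however the constraints are chosen, an eigenstate violates an extensive number of them, except for an exponentially small part of its weight.

\paragraph*{The fluctuations}
Suppose that $H$ is non-resonant. On the event of Theorem 1 we shall obtain
\begin{equation}
\Delta\mathsf A^2\le\|A\|^2e^{-c\delta^2V}
\quad\text{for all $A$ and all $\rho_0$ separable across $X|X^c$}.
\label{eq:cor1}
\end{equation}
This includes every product state. On the event of Theorem 2 we shall obtain
\begin{equation}
\Delta\mathsf A^2\le\|A\|^2e^{-c\delta^4V}\,\min_v\tr\big(\rho_0\,2^{N_v}\big)
\quad\text{for all $A$ and all $\rho_0$}.
\label{eq:cor2}
\end{equation}
The last factor equals one for frustration-free ground states and for tensor network states, once the blocks are large enough (Sec.~\ref{sec:ff}). The same bounds, without $\|A\|^2$, hold for $\tr\overline\rho^{\,2}$. Note the order of the quantifiers: the disorder is drawn first, and the initial state and the observable are chosen afterwards. Table~\ref{tab:summary} compares these bounds with the earlier ones.

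\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|c|c|}
\hline
Hamiltonian & Initial states & $\tr\overline\rho^{\,2}\lesssim$ & Source\\
\hline\hline
Local & All clustering$^\ast$ & $V^{-1/2}\,\mathrm{polylog}\,V$ & \cite{Farrelly}\\
\hline
Local & Typical product or matrix product & $e^{-\eta V}$ & \cite{HH,Haferkamp,Huang24,Lee}\\
\hline
Assumed entanglement-ergodic & All product$^\dagger$ & $e^{-\eta V}$ & \cite{Wilming}\\
\hline
Weak impurities & All product & $e^{-c\delta^2V}$ & Eq.~(\ref{eq:cor1})\\
\hline
Weak impurities & All frustration-free$^\ddagger$ & $e^{-c\delta^4V}$ & Eq.~(\ref{eq:cor2})\\
\hline
\end{tabular}
\caption{Bounds on the equilibrium purity for a simple spectrum. Here $\eta>0$ is independent of $V$. $^\ast$With extensive energy variance. $^\dagger$With positive energy density. $^\ddagger$Of a given range; also all tensor network states of a given bond dimension.}
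\label{tab:summary}
\end{table}

Non-resonance need not be assumed. Huang \cite{Huang21} proved that, for every length, some open spin-1/2 chain with on-site and nearest-neighbor terms is non-resonant. Such a chain can be laid along a path through all sites of a box. We recall his polynomial argument. The product $\mathcal D(H)$ of the differences of all pairs of gaps is a homogeneous polynomial in the matrix elements of $H$, and it vanishes exactly when $H$ is resonant. For fixed $H$, the function $H_1\mapsto\mathcal D(H+H_1)$ of a nearest-neighbor Hamiltonian $H_1$ has leading part $\mathcal D(H_1)\not\equiv0$. Its zeros therefore form a null set. Hence the model (\ref{eq:model}) is almost surely non-resonant for almost every choice of the fields and nearest-neighbor couplings in $H_0$. For the ladder with random plaquettes this holds for every $H_0$.

\section{The eigenstate problem}
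\label{sec:transfer}

We know nothing about the eigenstates of $H$, and the disorder may change them completely. We therefore move the couplings only along directions in which the eigenstates can be followed exactly, namely by conjugating $H$ with small gates on the cores. The strategy of combining a unitary invariance with a union bound over the spectrum was used by Nanda and Wang for the Sachdev-Ye-Kitaev model \cite{Nanda}. There one can rotate all the modes by a large random transformation. Here the invariance is only approximate and the gates are local, weak and sparse. They must nevertheless overcome the number $2^V$ of eigenstates.

\medskip\noindent
\textbf{Lemma.} \emph{There is $\epsilon_0\in(0,1)$, depending only on $q,J,K,\nu$, with the following property. Let $U=\bigotimes_bU_b$ be a random unitary, with $U_b$ acting on $\Omega_b$ and $\|U_b-1\|\le\delta$. Let $f\ge0$ be a continuous function of a pure state, and $k$ a positive integer such that}
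\begin{equation}
\E_U\,f(U\Phi)^k\le\epsilon_0^M\quad\text{for every unit vector }\Phi .
\label{eq:hyp}
\end{equation}
\emph{Then, with probability at least $1-e^{-V}$, every nondegenerate eigenstate of $H$ has $f(|n\rangle)\le e^{-\nu V/k}$.}
\medskip

To prove this, let $\mathcal L$ be the real span of $\mathcal P$, with scalar product $\tau(GG')$, where $\tau=2^{-V}\tr$. The strings form an orthonormal basis, and $\dim\mathcal L\le q4^qV$. Write $H=H_0+\delta G$ with $G\in\mathcal L$. The law of $G$ is at most $K^{\dim\mathcal L}$ times the standard Gaussian measure $\gamma$ on $\mathcal L$.

Fix $U$. By (b),
\begin{equation}
UHU^\dagger=H_0+\delta\,(UGU^\dagger+F),\qquad
F=\sum_YF_Y,\quad F_Y=\frac{Uh_YU^\dagger-h_Y}{\delta}.
\label{eq:shift}
\end{equation}
By (a), an operator supported in $Y$ is conjugated only by the gates inside $Y$, of which there are at most $q$. Thus $G\mapsto UGU^\dagger$ is an orthogonal map of $\mathcal L$ and preserves $\gamma$. Moreover $F_Y$ is traceless and supported in $Y$, with $\|F_Y\|\le2qJ$. It follows that $F\in\mathcal L$, and that $\tau(F_YF_{Y'})=0$ when $Y$ and $Y'$ are disjoint. At most $q^2V$ ordered pairs $Y,Y'$ intersect, so
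\[
\tau(F^2)\le4q^4J^2V .
\]
If $G$ has law $\gamma$, then $UGU^\dagger+F$ has the shifted law $\gamma_F$. The Cauchy-Schwarz inequality gives the usual Cameron-Martin estimate for any Borel set $S\subset\mathcal L$,
\begin{equation}
\gamma(S)^2\le\gamma_F(S)\int\Big(\frac{d\gamma}{d\gamma_F}\Big)^2d\gamma_F
=e^{\tau(F^2)}\,\gamma_F(S).
\label{eq:CM}
\end{equation}

Call an operator \emph{bad} if it has a nondegenerate eigenstate with $f>e^{-M/k}$. We apply Eq.~(\ref{eq:CM}) to the set of $G$ for which $H_0+\delta G$ is bad, and average over $U$. This gives
\[
\Prob(H\text{ is bad})^2\le\big(K^{2q4^q}e^{4q^4J^2}\big)^V
\int d\gamma(G)\;\Prob_U(UHU^\dagger\text{ is bad}).
\]
For fixed $G$, the nondegenerate eigenstates of $UHU^\dagger$ are the vectors $U|n\rangle$, where $|n\rangle$ does not depend on $U$. By Eq.~(\ref{eq:hyp}) and Markov's inequality, each of them has $f>e^{-M/k}$ with probability at most $(e\epsilon_0)^M$. There are at most $2^V$ of them. Hence
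\[
\Prob(H\text{ is bad})^2\le\Gamma^V(e\epsilon_0)^M,\qquad
\Gamma=2K^{2q4^q}e^{4q^4J^2}.
\]
We choose $\epsilon_0=e^{-1}(e^2\Gamma)^{-1/\nu}$. Since $M\ge\nu V$, the right-hand side is at most $e^{-2V}$, and $e^{-M/k}\le e^{-\nu V/k}$. This proves the lemma.

It remains to establish Eq.~(\ref{eq:hyp}). Exponential decay in $M$ is not enough, because the base $\epsilon_0$ is prescribed and very small. We shall show that the base can be made as small as we like by taking $k$ large, independently of $V$.

\section{Temporal fluctuations for product initial states}
\label{sec:product}

We now prove Theorem 1. Take independent gates
\[
U_b=\exp\big[i\theta_b\,(\boldsymbol a_b\cdot\boldsymbol\sigma_{x_b})(\boldsymbol a'_b\cdot\boldsymbol\sigma_{y_b})\big],
\]
with $\theta_b$ uniform in $[-\delta,\delta]$ and the axes $\boldsymbol a_b,\boldsymbol a_b'$ uniform on the unit sphere, all independent. Clearly $\|U_b-1\|\le\delta$. Let $\rho_X$ be the reduced state of $U\Phi$ on $X$. We claim that, for every unit vector $\Phi$ and every even $k\ge2$,
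\begin{equation}
\E_U\,\tr\rho_X^k\le\Big(\frac{9}{\delta\sqrt k}\Big)^{M/2}.
\label{eq:moment}
\end{equation}
Since $\|\rho_X\|^k\le\tr\rho_X^k$, the lemma then applies to $f=\|\rho_X\|$, with $k$ the least even integer not below $81/(\epsilon_0^4\delta^2)$. This gives Theorem 1 with $c=\nu\epsilon_0^4/83$.

\paragraph*{Mapping to a measurement}
Fix the axes and write $\Phi(s,u,z)$ for the components of $\Phi$. Here $s_b=\pm1$ and $u_b=\pm1$ are the spins $x_b$ and $y_b$ along their axes, and $z$ labels a basis of the other spins. The unitary $U$ multiplies this component by $\exp(i\sum_b\theta_bs_bu_b)$. With $s^{k+1}=s^1$ we have
\[
\tr\rho_X^k=\sum_{\{s^j,u^j,z^j\}}e^{i\sum_b\theta_bS_b}\prod_{j=1}^k\Phi(s^j,u^j,z^j)\,\Phi(s^{j+1},u^j,z^j)^\ast,
\qquad
S_b=\sum_{j=1}^k(s_b^j-s_b^{j+1})\,u_b^j .
\]
The average over the angles replaces the phase by $\prod_b\sinc(\delta S_b)$, where $\sinc\,x=\sin x/x$. We apply the Cauchy-Schwarz inequality to the sum, noting that $\sum\prod_j|\Phi(s^{j+1},u^j,z^j)|^2=1$, and then to the average over the axes. The result is
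\begin{equation}
\big(\E_U\,\tr\rho_X^k\big)^2\le\E\prod_{b=1}^M\sinc^2(\delta S_b).
\label{eq:classical}
\end{equation}
On the right, the axes are drawn at random and $(s^j,u^j)$ are the outcomes of measuring $k$ independent copies of $\Phi$ along these axes.

We carry out the measurements one core at a time. Given the axes and outcomes at cores $1,\dots,b-1$, the $k$ copies are still in a product state, although they need not be identical. The axes at core $b$ are independent of this state. Equation~(\ref{eq:moment}) therefore follows once we show, for a single core and any product $\rho_1\otimes\dots\otimes\rho_k$ of two-spin states, that
\begin{equation}
\E\,\sinc^2(\delta S)\le\frac{9}{\delta\sqrt k}.
\label{eq:single}
\end{equation}

\paragraph*{A single core}
First condition on $\boldsymbol a$ and on the outcomes $s^1,\dots,s^k$. Let $\ell$ be the number of indices with $s^j\ne s^{j+1}$, so that $S$ is a sum of $\ell$ terms $\pm2u^j$. The spin $y$ of copy $j$ now has some Bloch vector $\boldsymbol m_j$, with $|\boldsymbol m_j|\le1$. Given also $\boldsymbol a'$, the $u^j$ are independent with means $\mu_j=\boldsymbol a'\cdot\boldsymbol m_j$, and
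\[
\big|\E\,e^{\pm2i\theta u^j}\big|^2=1-(1-\mu_j^2)\sin^22\theta .
\]
The function $\sinc^2(\delta S)$ is the Fourier transform of a triangular density on $[-2\delta,2\delta]$ whose maximum is $1/(2\delta)$. On this interval $|\sin2\theta|\ge4|\theta|/\pi$, because $\delta\le1/3$. Suppose $\ell\ge1$ and put $W=\sum(1-\mu_j^2)$, summed over the $\ell$ indices. As in Esseen's concentration inequality, we find
\[
\E_u\,\sinc^2(\delta S)\le\frac1{2\delta}\int_{-\infty}^{\infty}e^{-8W\theta^2/\pi^2}d\theta\le\frac1{\delta\sqrt W}.
\]
By convexity, $W^{-1/2}\le\ell^{-3/2}\sum(1-\mu_j^2)^{-1/2}$. Any component of $\boldsymbol a'$ is uniform in $[-1,1]$, so each term of this sum has mean at most $\int_0^1(1-x^2)^{-1/2}dx=\pi/2$. This gives the bound $\pi/(2\delta\sqrt\ell)$, and hence
\begin{equation}
\E_{\boldsymbol a',u}\,\sinc^2(\delta S)\le\frac{\pi}{\sqrt2\,\delta}\,\frac1{\sqrt{1+\ell}} .
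\label{eq:step1}
\end{equation}
In this form the inequality also holds for $\ell=0$.

Next we average over $\boldsymbol a$ and $s$. For $i=1,\dots,k/2$ let $\xi_i$ be the indicator of $s^{2i-1}\ne s^{2i}$, so that $\ell\ge\sum_i\xi_i$. Given $\boldsymbol a$, the $\xi_i$ are independent. If $\boldsymbol m'_j$ is the Bloch vector of the spin $x$ in $\rho_j$, their means are
\[
\alpha_i=\tfrac12\big[1-(\boldsymbol a\cdot\boldsymbol m'_{2i-1})(\boldsymbol a\cdot\boldsymbol m'_{2i})\big]
\ge\tfrac12\big(1-|\boldsymbol a\cdot\boldsymbol m'_{2i}|\big).
\]
Therefore
\[
\E_s\frac1{1+\ell}\le\int_0^1\E_s\,x^{\sum_i\xi_i}\,dx
=\int_0^1\prod_i\big[1-\alpha_i(1-x)\big]dx\le\frac1{\sum_i\alpha_i}.
\]
Jensen's inequality, used twice, gives $\E_s(1+\ell)^{-1/2}\le(k/2)^{-3/2}\sum_i\alpha_i^{-1/2}$. Finally $\E_{\boldsymbol a}\,\alpha_i^{-1/2}\le\sqrt2\int_0^1(1-x)^{-1/2}dx=2\sqrt2$, so that $\E(1+\ell)^{-1/2}\le4/\sqrt k$. Since $4\pi/\sqrt2<9$, Eq.~(\ref{eq:step1}) yields Eq.~(\ref{eq:single}). This completes the proof of Theorem 1.

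\paragraph*{Consequences}
The squared overlap of $|n\rangle$ with a state $\phi_X\otimes\phi_{X^c}$ is at most the largest eigenvalue of $\tr_{X^c}|n\rangle\langle n|$, as observed in Ref.~\cite{Wilming}. By linearity, $p_n\le e^{-c\delta^2V}$ for every $\rho_0$ separable across the cut. Together with Eq.~(\ref{eq:basic}) this proves Eq.~(\ref{eq:cor1}). In particular there is no scar with subexponential overlap on a product state.

All R\'enyi entropies are at least the min-entropy, so Eq.~(\ref{eq:thm1}) bounds each of them below by $c\delta^2V$. Consider a sequence of growing systems with simple spectra. The failure probabilities $e^{-V}$ are summable, so by the Borel-Cantelli lemma the sequence is almost surely entanglement-ergodic in the sense of Ref.~\cite{Wilming}. This holds in a stronger form than is required there, since one subsystem serves for all eigenstates and the bound extends to the edges of the spectrum. The set $X$ is disconnected, so there is no conflict with an area law for connected regions.

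The power $\delta^2$ is optimal. Take $H_0=-\sum_x\sigma_x^z$, with disjoint sets $Y$ and bounded couplings $g_P$. The impurities decouple. For small $\delta$ the ground state is nondegenerate, and by perturbation theory on each $Y$ its squared overlap with the fully polarized state is at least $(1-C\delta^2)^{|\mathcal Y|}$. Both the left side of Eq.~(\ref{eq:thm1}) for the ground state and the equilibrium purity of the polarized state are then at least $e^{-C'\delta^2V}$.

\section{Temporal fluctuations after a frustration-free quench}
\label{sec:ff}

A correlated initial state typically has extensive entanglement across $X|X^c$, and then Theorem 1 says nothing about it. We use instead the fact that many such states obey local constraints. To prove Theorem 2 we apply the lemma to
\[
f(\Phi)=\max_v\langle\Phi|2^{-N_v}|\Phi\rangle,\qquad
2^{-N_v}=\bigotimes_b\big(1-\tfrac12|v_b\rangle\langle v_b|\big).
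\]
A block has dimension $d=2^r$ and a core has dimension $Q=2d^2$. We take the $U_b$ independent and Haar distributed on $U(Q)$, conditioned on $\|U_b-1\|\le\delta$. In this section $C$ denotes constants that depend only on $r$.

\paragraph*{Removing the maximum}
Let $v,w$ be unit vectors of one block with $1-|\langle v|w\rangle|^2\le1/k$. For a suitable phase $\|v-w\|^2\le2/k$, so every unit vector $\phi$ satisfies $|\langle w|\phi\rangle|^2\le2|\langle v|\phi\rangle|^2+4/k$. As operators,
\[
1-\tfrac12|v\rangle\langle v|\le1-\tfrac14|w\rangle\langle w|+\tfrac1k
\le\big(1+\tfrac4{3k}\big)\big(1-\tfrac14|w\rangle\langle w|\big).
\]
Such inequalities between positive operators can be tensored. A uniformly random $w$ is this close to a given $v$ with probability $k^{-(d-1)}$, and $(1+\frac4{3k})^k<4$. Applying this at the maximizing list $v$, we get, for every unit vector $\Psi$,
\begin{equation}
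f(\Psi)^k\le\big(4k^{d-1}\big)^M\;\E_w\,\Big\langle\Psi\Big|\bigotimes_b\big(1-\tfrac14\Pi_b\big)\Big|\Psi\Big\rangle^k .
\label{eq:average}
\end{equation}
Here the $w_b$ are independent and uniform, and $\Pi_b=|w_b\rangle\langle w_b|\otimes1$ is a projector of rank $2d$ on the core.

Set $\Psi=U\Phi$, fix $w$, and put $T_b=U_b^\dagger(1-\frac14\Pi_b)U_b$. We proceed core by core, as Huang does site by site for the overlaps of random product states \cite{Huang21}. One has
\[
\langle\Phi|T_1\cdots T_b|\Phi\rangle=\langle\Phi|T_1\cdots T_{b-1}|\Phi\rangle\;\tr(\varrho\,T_b),
\]
where $\varrho$ is the normalized reduced state of $(T_1\cdots T_{b-1})^{1/2}\Phi$ on $\Omega_b$. This state is independent of $U_b$. Since $(\tr\varrho T_b)^k$ is convex in $\varrho$, its mean is largest on a pure state. It follows that
\begin{equation}
\E_U\langle\Phi|T_1\cdots T_M|\Phi\rangle^k\le
\Big[\sup_{\phi,\Pi}\,\E\,e^{-k\|\Pi U_1\phi\|^2/4}\Big]^M,
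\label{eq:chain}
\end{equation}
with the supremum over unit vectors $\phi$ and projectors $\Pi$ of rank $2d$ on one core.

\paragraph*{A single core}
We claim that, for all $s>0$,
\begin{equation}
\Prob\big(\|\Pi U_1\phi\|^2\le s\big)\le C\,(s/\delta^2)^{2d}.
\label{eq:smallball}
\end{equation}
Only $s\le\delta^2$ needs a proof. Under the full Haar measure, $\zeta=U_1\phi$ is uniform on the unit sphere of $\mathbb C^Q$. Given $\zeta$, the gate is uniform on a coset of $U(Q-1)$. The part of this coset with $\|U_1-1\|\le\delta$ has diameter at most $2\delta$, and so has relative measure at most $C\delta^{(Q-1)^2}$. The whole ball $\|U_1-1\|\le\delta$ has Haar measure at least $\delta^{Q^2}/C$. After conditioning, therefore, $\zeta$ has density at most $C\delta^{-(2Q-1)}$ on the sphere, and it satisfies $\|\zeta-\phi\|\le\delta$.

It remains to find the uniform measure of the set where $\|\zeta-\phi\|\le\delta$ and $\|\Pi\zeta\|^2\le s$. Under the uniform measure, $\Pi\zeta$ has a bounded density on $\mathbb C^{2d}$. The direction of $(1-\Pi)\zeta$ is independent of it and is uniform on a sphere of real dimension $2Q-4d-1$. On our set this direction is within $\sqrt{2s}$ of $\zeta$, hence within $3\delta$ of $\phi$. The measure of the set is thus at most $Cs^{2d}\delta^{2Q-4d-1}$. Multiplying by the density bound proves Eq.~(\ref{eq:smallball}).

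Integrating Eq.~(\ref{eq:smallball}) against $\frac k4e^{-ks/4}ds$ shows that the bracket in Eq.~(\ref{eq:chain}) is at most $C(k\delta^2)^{-2d}$. With Eq.~(\ref{eq:average}) we obtain, for $k\delta^4\ge1$,
\begin{equation}
\E_U\,f(U\Phi)^k\le\big[Ck^{d-1}(k\delta^2)^{-2d}\big]^M\le\Big(\frac{C}{k\delta^4}\Big)^M .
\end{equation}
We may take $C\ge1$. The lemma applies with $k=\lceil C/(\epsilon_0\delta^4)\rceil$, and Theorem 2 follows with $c=\nu\epsilon_0/(2C)$.

\paragraph*{Consequences}
For a pure state $\psi$, the Cauchy-Schwarz inequality gives
\[
|\langle n|\psi\rangle|^2\le\langle n|2^{-N_v}|n\rangle\,\langle\psi|2^{N_v}|\psi\rangle .
\]
Both sides are linear in $|\psi\rangle\langle\psi|$, so the inequality extends to mixed states. Together with Eq.~(\ref{eq:basic}) this proves Eq.~(\ref{eq:cor2}). If the reduced state of $\rho_0$ on each block has a null vector $v_b$, then $N_v\rho_0=0$ and the last factor in Eq.~(\ref{eq:cor2}) is one. This happens in the following two cases.

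i) The system is prepared in the ground space of a frustration-free Hamiltonian, and each block contains the support of a non-constant term. Any excited eigenvector of that term on the block can serve as $v_b$. No gap, uniqueness or translation invariance is needed.

ii) The initial state is a matrix product state or a projected entangled pair state of bond dimension $\chi$ on $\mathbb Z^D$, with arbitrary site-dependent tensors. Its reduced state on a cube of side $l$ has rank at most $\chi^{2Dl^{D-1}}$. This is less than $2^{l^D}$ when $l>2D\log_2\chi$, so such cubes can serve as blocks. States made from product states by nearest-neighbor circuits of depth $T$ are included, with $\chi\le4^T$.

The constraints need not hold exactly. Let the pre-quench Hamiltonian be $N+\varepsilon\sum_\alpha w_\alpha$, with $\varepsilon\ge0$. Here $N$ is a sum of commuting local projectors with a common null vector, and each block contains the support of a nonzero one. We assume that $\sum_\alpha\|w_\alpha\|\le V$ and that each Hermitian term $w_\alpha$ commutes with all but at most $\kappa$ of the projectors. A ground state $\psi$ has energy at most $\varepsilon V$, and we use the standard exponential-weight estimate. Put $\psi_\lambda=e^{\lambda N}\psi$ for $\lambda\ge0$. Since $\|e^{\lambda N}w_\alpha e^{-\lambda N}\|\le e^{\lambda\kappa}\|w_\alpha\|$, the eigenvalue equation gives
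\[
\frac12\frac{d}{d\lambda}\|\psi_\lambda\|^2=\langle\psi_\lambda|N|\psi_\lambda\rangle
\le\varepsilon(1+e^{\lambda\kappa})V\,\|\psi_\lambda\|^2 .
\]
Integration up to $\lambda=\frac12\ln2$ yields $\langle\psi|2^N|\psi\rangle\le2^{\varepsilon(1+2^{\kappa/2})V}$. Choose $v_b$ in the range of a projector supported in $B_b$, and let $N'$ be the sum of these $M$ projectors. Then $N_v\le N'\le N$, and $N'$ commutes with both $N_v$ and $N$. Hence $2^{N_v}\le2^N$. We conclude that
\[
\Delta\mathsf A^2\le\|A\|^2e^{-c\delta^4V/2}
\quad\text{whenever}\quad\varepsilon(1+2^{\kappa/2})\le c\delta^4/2 .
\]
The bound thus covers all small local perturbations of the paramagnet, the cluster state or the toric code, in a neighborhood that does not shrink with $V$.

Finally, one Hamiltonian can handle every bond dimension. Place on $\mathbb Z^D$ mutually disjoint impurities of all sizes, each size at a positive density, with positive strengths that decrease as fast as one likes. To treat one size, condition on the other impurities and absorb them in $H'$. By the Borel-Cantelli lemma the following then holds almost surely. For each $\chi$ there is $\eta(\chi)>0$ such that, in all sufficiently large boxes, every nondegenerate eigenstate has squared overlap at most $e^{-\eta(\chi)V}$ with every state of bond dimension $\chi$.

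\section{Conclusions}

We have shown that a weak and dilute random perturbation of any finite-range spin Hamiltonian controls all of its nondegenerate eigenstates at once. Each has extensive min-entropy across a fixed cut, and each violates an extensive number of any given family of constraints on the blocks. For non-resonant spectra, which are generic, the exponential smallness of temporal fluctuations proposed in Ref.~\cite{CVZ} then holds for every product state and every frustration-free ground state of the allowed range. Neither a random initial state nor a hypothesis on the eigenstates is needed.

Several questions remain. The proofs require a family of random couplings that is closed under gates on the cores. They do not cover translation-invariant Hamiltonians, disorder in the fields alone, or a simple chain with only nearest-neighbor couplings. The constant $c$ is very small, and the union bound makes it exponentially small in $1/\nu$, so the results concern scaling and give no useful numbers for small systems. We do not know whether $\delta^4$ can be replaced by $\delta^2$ in Theorem 2. Lastly, all averages are over infinite time. A scar of $H_0$ may still produce oscillations for a long while after the impurities are added, and the time needed to reach the bounds above is an open problem.

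\begin{thebibliography}{99}
\bibitem{Kinoshita} T. Kinoshita, T. Wenger and D. S. Weiss, Nature \textbf{440}, 900 (2006).
\bibitem{Bernien} H. Bernien \emph{et al.}, Nature \textbf{551}, 579 (2017).
\bibitem{Reimann} P. Reimann, Phys. Rev. Lett. \textbf{101}, 190403 (2008).
\bibitem{Linden} N. Linden, S. Popescu, A. J. Short and A. Winter, Phys. Rev. E \textbf{79}, 061103 (2009).
\bibitem{Short} A. J. Short, New J. Phys. \textbf{13}, 053009 (2011).
\bibitem{Gogolin} C. Gogolin and J. Eisert, Rep. Prog. Phys. \textbf{79}, 056001 (2016).
\bibitem{CVZ} L. Campos Venuti and P. Zanardi, \emph{Theory of temporal fluctuations in isolated quantum systems}, arXiv:1412.6562.
\bibitem{Shiraishi} N. Shiraishi and T. Mori, Phys. Rev. Lett. \textbf{119}, 030601 (2017).
\bibitem{Turner} C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn and Z. Papi\'c, Nature Phys. \textbf{14}, 745 (2018).
\bibitem{HH} Y. Huang and A. W. Harrow, \emph{Instability of localization in translation-invariant systems}, arXiv:1907.13392.
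\bibitem{Haferkamp} J. Haferkamp, C. Bertoni, I. Roth and J. Eisert, \emph{Emergent statistical mechanics from properties of disordered random matrix product states}, arXiv:2103.02634.
\bibitem{Huang24} Y. Huang, \emph{Random product states at high temperature equilibrate exponentially well}, arXiv:2409.08436.
\bibitem{Lee} W. Lee, S. Pilatowsky-Cameo and S. Choi, \emph{Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics}, arXiv:2609.26885.
\bibitem{Wilming} H. Wilming, M. Goihl, I. Roth and J. Eisert, \emph{Entanglement-ergodic quantum systems equilibrate exponentially well}, Phys. Rev. Lett. \textbf{123}, 200604 (2019); arXiv:1802.02052.
\bibitem{Rolandi} A. Rolandi and H. Wilming, \emph{Extensive R\'enyi entropies in matrix product states}, arXiv:2008.11764.
\bibitem{Nanda} M. Nanda and D. Wang, \emph{An uncertainty principle for entanglement}, arXiv:2609.39126, Appendix D.
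\bibitem{Farrelly} T. Farrelly, F. G. S. L. Brand\~ao and M. Cramer, Phys. Rev. Lett. \textbf{118}, 140601 (2017).
\bibitem{Huang21} Y. Huang, \emph{Extensive entropy from unitary evolution}, arXiv:2104.02053.
\end{thebibliography}

\end{document}
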